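\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{definition}[1][Definition]{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Kneser}{Kneser}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf Treewidth of the Kneser Graph: a Sharp Threshold and the Full Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood proved that $\Kneser(n,k)$ has treewidth $\binom{n-1}{k}-1$ when $n$ is at least about $4k^2$, and conjectured that $n\ge 3k$ is enough. We show that their formula has a sharp threshold. For each $n$ it holds exactly when $k\le k_0(n)$, and $n/k_0(n)$ converges to a constant between $3.944$ and $4.74$. We also determine the treewidth of every Kneser graph up to an absolute constant factor, and show that it is asymptotically one quarter of the number of vertices when $\sqrt n\ll n-2k\ll n$.
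\end{abstract}

\section{Introduction}

A \emph{tree decomposition} of a graph $H$ consists of a tree $T$ and a \emph{bag} $B_t\subseteq V(H)$ for each node $t$ of $T$, subject to two conditions:
\begin{itemize}
\item the nodes whose bags contain a given vertex $v$ form a non-empty subtree $T_v$,
\item the subtrees of adjacent vertices meet.
\end{itemize}
The \emph{treewidth} $\tw(H)$ is the least possible value of $\max_t|B_t|-1$.

The vertices of the \emph{Kneser graph} $\Kneser(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and its edges are the disjoint pairs. We assume $n\ge 2k+1$ throughout. The sets containing a fixed element form a \emph{star}, which by the Erd\H{o}s-Ko-Rado Theorem is a largest independent set. Harvey and Wood \cite{HW} used a star to show that the treewidth is at most $\binom{n-1}{k}-1$ for all $k\ge2$. They proved that
\begin{equation}\label{eq:formula}
\tw(\Kneser(n,k))=\binom{n-1}{k}-1
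\end{equation}
for $k\geq3$ and $n\ge 4k^2-4k+3$, and for $k=2$ and $n\ge6$. They conjectured that \eqref{eq:formula} holds whenever $n\ge3k$ and $k\geq 2$.

Analogues of \eqref{eq:formula} have since been proved for generalised Kneser graphs \cite{LCL,Metsch}, $q$-Kneser graphs \cite{CLLL} and bipartite Kneser graphs \cite{WCLL}. For the Kneser graph itself, a recent paper \cite{BCHR} still records the conjecture as open. There is an obstruction to the original method, which bounds the size of a balanced separator. Examples of Huang \cite{Huang} and of Frankl and Kupavskii \cite{FK} give balanced separators with fewer than $\binom{n-1}{k}$ vertices as soon as $n$ drops below about $(\log_2e)k^2$.

Our first result describes the range in which \eqref{eq:formula} holds.

\begin{theorem}\label{thm:threshold}
For each $n\ge5$ there is an integer $k_0(n)$ such that, for $2\le k<n/2$, equation \eqref{eq:formula} holds if and only if $k\le k_0(n)$. The limit $c=\lim_{n\to\infty}n/k_0(n)$ exists, and
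$$3.944<c<4.74.$$
Moreover, for each $\varepsilon>0$ there is $\eta>0$ such that $\tw(\Kneser(n,k))\le(1-\eta)\binom{n-1}{k}$ whenever $n$ is sufficiently large and $n\le(c-\varepsilon)k$.
\end{theorem}

So for large $n$, the formula is exact whenever $n\ge4.74k$ and $k\geq2$, and it is wrong by a constant factor whenever $n\le3.944k$. We do not determine $c$. We believe that it equals our lower bound, an algebraic number $3.9448\ldots$ (see Section~\ref{sec:open}).

The next two results describe the treewidth beyond the threshold.

\begin{theorem}\label{thm:order}
For all $k\ge1$ and $n\ge2k+1$, with absolute implied constants,
$$\tw(\Kneser(n,k))=\Theta\left(\min\Big\{1,\frac{n-2k}{\sqrt n}\Big\}\binom nk\right).$$
\end{theorem}

In particular, the odd graph $\Kneser(2k+1,k)$ has treewidth $\Theta(4^k/k)$. For comparison, the bounds in \cite{WCLL} for its bipartite double cover differ by a factor of order $k$.

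\begin{theorem}\label{thm:limit}
Let $n\to\infty$. If $\sqrt n\ll n-2k\ll n$, then
$$\tw(\Kneser(n,k))=\Big(\frac14+o(1)\Big)\binom nk.$$
There is also a non-increasing function $\tau:(0,\frac12]\to[\frac14,1)$ such that $\tw(\Kneser(n,k))/\binom nk\to\tau(p)$ whenever $k/n$ tends to a point $p<\frac12$ at which $\tau$ is continuous. We have $\tau(p)=1-p$ if and only if $p\le1/c$.
\end{theorem}

The proofs pass from $k$-sets to their supersets, and then vary the bias of a product measure. This technique comes from work on intersecting families by Dinur and Friedgut \cite{DF} and by Ellis, Keller and Lifshitz \cite{EKL}. In Section~\ref{sec:templates} we apply it to a whole tree decomposition, and define $\tau$. Section~\ref{sec:upper} contains the constructions, and Section~\ref{sec:cube} bounds $\tau$ from below. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:kneser}, and Theorems~\ref{thm:order} and~\ref{thm:limit} in Section~\ref{sec:lower}.

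\section{Basic Definitions and Preliminaries}

Write $N=\binom nk$ and $d=n-2k$. The complement of $y\subseteq[m]$ is $\bar y$. A family $F\subseteq2^{[m]}$ is an \emph{up-set} if it is closed under taking supersets, and a \emph{down-set} if it is closed under taking subsets. The \emph{up-closure} of $F$ is the smallest up-set containing $F$. Let $\rho_l(F)$ be the proportion of the $l$-subsets of $[m]$ that lie in $F$. For an up-set, this is non-decreasing in $l$.

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. The \emph{dual} of an up-set $F$ is the up-set $F^*=\{y:\bar y\notin F\}$. It consists of the sets that meet every member of $F$.

Let $\mu_p$ be the distribution of a random set containing each element independently with probability $p$, and write $\mu=\mu_{1/2}$. Since $\mu(F)+\mu(F^*)=1$, two cross-intersecting up-sets cannot both have $\mu$-measure greater than $\frac12$.

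We use four known results.

\begin{theorem}[Kruskal-Katona \cite{Katona,Kruskal}]\label{thm:kk}
Let $0\le j\le k\le l\le m$. If $A\subseteq\binom{[m]}{k}$ and $|A|\ge\binom{m-j}{k-j}$, then the up-closure of $A$ contains at least $\binom{m-j}{l-j}$ sets of size $l$. If $j=1$, $l<m$ and the first inequality is strict, then so is the second.
\end{theorem}

\begin{theorem}[Harris \cite{Harris}]\label{thm:harris}
If $F$ and $G$ are both up-sets or both down-sets, then $\mu_p(F\cap G)\ge\mu_p(F)\mu_p(G)$.
\end{theorem}

\begin{theorem}[Gladkov {\cite[Theorem 2.1]{Gladkov}}]\label{thm:gladkov}
Let $F_1,F_2,F_3$ be up-sets, let $J$ be the family of sets lying in at least two of them, and let $c_i=\mu(F_i\setminus J)$. Then
$$\mu(J)\,\big(1-\mu(J)-c_1-c_2-c_3\big)\ge c_1c_2+c_1c_3+c_2c_3.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.38]{Grimmett}}]\label{thm:log}
If $F$ is a non-empty up-set, then $\log_s\mu_s(F)$ is non-increasing in $s\in(0,1)$. In particular, if $\mu_p(F)>p$ then $\mu_s(F)>s$ for all $s\in[p,1)$.
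\end{theorem}

Let $W\subseteq2^{[m]}$ be an up-set, and put $w(s)=\mu_s(W)$. For $e\in[m]$, let $W_e^0$ and $W_e^1$ be the families of sets $y\subseteq[m]\setminus\{e\}$ with $y\in W$ and with $y\cup\{e\}\in W$ respectively. The \emph{influence} of $e$ is
\begin{equation}\label{eq:inf}
I_e(s)=\mu_s(W_e^1)-\mu_s(W_e^0)=\frac{w(s)-\mu_s(W_e^0)}{s}=\frac{\mu_s(W_e^1)-w(s)}{1-s}.
\end{equation}
The next lemma is a routine refinement of the Poincar\'e inequality.

\begin{lemma}\label{lem:poincare}
If $I_e(s)\le1-\xi$ for every $e$, then
$$w'(s)\ge\frac{2}{2-\xi}\cdot\frac{w(s)(1-w(s))}{s(1-s)}.$$
\end{lemma}

\begin{proof}
Let $\widehat W$ denote the $\mu_s$-Fourier coefficients of the indicator of $W$. We use the standard identities $w'=\sum_eI_e$, $\widehat W(\{e\})^2=s(1-s)I_e^2$ and $\sum_{S\ni e}\widehat W(S)^2=s(1-s)I_e$ (see \cite[Chapter 8]{OD}). They give
$$s(1-s)w'=\sum_S|S|\widehat W(S)^2\ge2w(1-w)-s(1-s)\sum_eI_e^2\ge2w(1-w)-(1-\xi)s(1-s)w'.$$
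Now rearrange.
\end{proof}

For adjacent nodes $t,u$ of a tree decomposition, let $C(t,u)$ be the set of vertices $v$ for which $T_v$ lies entirely on the $u$-side of the edge $tu$. For fixed $t$, the sets $C(t,u)$ partition the vertices outside $B_t$, and no edge joins two of them. Also, no edge joins $C(t,u)$ to $C(u,t)$. We need the separator argument of Robertson and Seymour \cite{RS} in the following form.

\begin{lemma}\label{lem:sep}
Fix a tree decomposition of $H$ and a set $Q\subseteq V(H)$. Some subset $X$ of a bag has both of the following properties:
\begin{itemize}
\item $V(H)\setminus X$ is partitioned into sets $A$ and $B$ with no edge between them, each containing at least a third of $Q\setminus X$,
\item every bag misses at least half of $Q\setminus X$.
\end{itemize}
\end{lemma}

\begin{proof}
Subdivide the edges of $T$, using subsets of existing bags, so that adjacent bags differ in at most one vertex. Let $t$ \emph{point to} $u$ if $C(t,u)$ contains more than half of $Q\setminus B_t$. Suppose every node points somewhere. Then two adjacent nodes $t,u$ point to each other, and we may assume $B_t\subseteq B_u$. This gives
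$$|Q\cap C(t,u)|>|Q\cap C(u,t)|>|(Q\cap C(t,u))\setminus B_u|\ge|Q\cap C(t,u)|-1,$$
which is impossible. So some node $t$ points nowhere. Take $X=B_t$. Each $C(t,u)$ contains at most half of $Q\setminus X$, so these sets can be grouped into $A$ and $B$ as required. Every bag meets at most one of them, which gives the second property.
\end{proof}

\section{Templates}\label{sec:templates}

A \emph{skeleton} of a graph $H$ is a tree decomposition together with an independent set of \emph{free} vertices, each lying in exactly one bag. The \emph{core} $K_t$ is the set of vertices of $B_t$ that are not free. The neighbours of a free vertex all lie in one core. Moving each free vertex to a new leaf, whose bag consists of that vertex and its neighbours, shows that
\begin{equation}\label{eq:skeleton}
\tw(H)\le\max\{\Delta(H),\ \max_t|K_t|-1\}.
\end{equation}
When $T$ has one node, this is the construction of Harvey and Wood.

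\begin{definition}
Let $D_m$ be the graph on $2^{[m]}$ in which distinct sets are adjacent if they are disjoint. A \emph{template} is a skeleton of some $D_m$ in which every core is a down-set containing $\emptyset$. Write $W_t$ for the up-set $2^{[m]}\setminus K_t$. For $0<p\le\frac12$, let
$$\tau(p)=\inf\ \max_t\mu_p(K_t),$$
where the infimum is over all templates. Let $p^*=\inf\{p:\tau(p)<1-p\}$.
\end{definition}

The function $\tau$ is non-increasing, since cores are down-sets. The one-node template on $D_1$ with core $\{\emptyset\}$ shows that $\tau(p)\le1-p$. Suppose a template has $\mu_p(W_t)>p$ for all $t$. It keeps this property for all larger $p$ by Theorem~\ref{thm:log}, and for slightly smaller $p$ by continuity. Hence $\tau(p)<1-p$ if and only if $p>p^*$. We shall prove that $c=1/p^*$.

The next two lemmas move between templates and Kneser graphs.

\begin{lemma}\label{lem:down}
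Fix a template and $\gamma>0$. As $n\to\infty$, uniformly for $k\ge\gamma n$,
$$\tw(\Kneser(n,k))\le\big(\max_t\mu_{k/n}(K_t)+o(1)\big)N.$$
\end{lemma}

\begin{proof}
Replace each vertex $y$ of $D_m$ by all the $k$-sets $x$ with $x\cap[m]=y$. Disjoint $k$-sets either replace adjacent vertices, or both replace $\emptyset$, which lies in every core. So we obtain a skeleton of $\Kneser(n,k)$. Its cores have size $(\mu_{k/n}(K_t)+o(1))N$, and the graph has degree $\binom{n-k}{k}=o(N)$. Now apply \eqref{eq:skeleton}.
\end{proof}

\begin{lemma}\label{lem:up}
Every tree decomposition of $\Kneser(n,k)$ gives a template on $D_n$, with the same tree, in which $W_t$ is the up-closure of $\binom{[n]}{k}\setminus B_t$.
\end{lemma}

\begin{proof}
We must take $K_t$ to be the down-set of all $y$ whose $k$-subsets all lie in $B_t$. The nodes $t$ with $y\in K_t$ form the intersection of the subtrees $T_x$ over the $k$-subsets $x$ of $y$. Declare $y$ free if this intersection is empty. Recall that pairwise meeting subtrees of a tree have a common node.

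Let $y$ and $y'$ be disjoint and not free. The subtrees of the $k$-subsets of $y$ and of $y'$ meet pairwise, so some core contains both $y$ and $y'$.

Now let $y$ be free. Then two $k$-subsets $x,x'$ of $y$ have disjoint subtrees. Put $y$ in the bag of one node $t$ of the shortest path from $T_x$ to $T_{x'}$. Each $k$-set disjoint from $y$ is adjacent to $x$ and $x'$, so it lies in $B_t$. Hence every neighbour of $y$ lies in $K_t$. In particular, the free vertices are independent.
\end{proof}

This already proves the first sentence of Theorem~\ref{thm:threshold}.

\begin{lemma}\label{lem:mono}
Let $2\le k\le l<n/2$. If \eqref{eq:formula} fails for $(n,k)$, then it fails for $(n,l)$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $\Kneser(n,k)$ in which every bag misses more than $\binom{n-1}{k-1}$ vertices. Restrict the template of Lemma~\ref{lem:up} to the $l$-sets. This is a skeleton of $\Kneser(n,l)$, and by Theorem~\ref{thm:kk} its cores have fewer than $\binom{n-1}{l}$ vertices. The degree is $\binom{n-l}{l}\le\binom{n-2}{l}\le\binom{n-1}{l}-3$. So the treewidth is at most $\binom{n-1}{l}-2$, by \eqref{eq:skeleton}.
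\end{proof}

\section{Upper Bounds for Treewidth}\label{sec:upper}

We give three constructions. The first is based on the sets with at least two elements in $[4]$. When $n$ is less than about $4.3k$, these outnumber a star. Apart from isolated vertices they induce three components, one for each partition of $[4]$ into two pairs. We decompose each component along the lexicographic order.

Let $p_1=0.25349\ldots$ be the unique root in $[0.253,0.254]$ of the polynomial
$$f(p)=p^5-3p^4+4p^3-5p^2+5p-1,$$
which is increasing on that interval. Note that $1/p_1=3.9448\ldots$.

\begin{lemma}\label{lem:four}
$p^*\le p_1$.
\end{lemma}

\begin{proof}
Fix $p\in(p_1,0.254]$, and put
$$q=1-p,\qquad\lambda=\frac pq,\qquad a=\frac{q-2\lambda p}{1-pq}.$$
Then $0.70<a<0.71$. Order $2^{[\ell]}$ so that $y$ precedes $y'$ when the least element of their symmetric difference is in $y$. The family $L_i$ of the first $i$ sets is an up-set.

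\begin{claim}\label{cl:lex}
$\mu_q(L_i)-(2/\lambda)\mu_p(L_i)\le q^2a$ for all $\ell$ and $i$.
\end{claim}

\begin{proof}
Let $\psi_\ell(\gamma)=\max_i(\mu_q(L_i)-\gamma\mu_p(L_i))$, which is at most $1$. An initial segment either lies within the sets containing $1$, or includes all of them. Hence
$$\psi_{\ell+1}(\gamma)=\max\{q\,\psi_\ell(\gamma\lambda),\ q-\gamma p+p\,\psi_\ell(\gamma/\lambda)\}.$$
We prove the following four bounds together by induction on $\ell$:
$$\psi_\ell(2\lambda^2)\le a/q,\qquad\psi_\ell(2\lambda)\le a,\qquad\psi_\ell(2)\le qa,\qquad\psi_\ell(2/\lambda)\le q^2a.$$
They hold for $\psi_0(\gamma)=\max\{0,1-\gamma\}$. In the inductive step, the first term of the maximum is at most $q$, $a$, $qa$ and $q^2a$ respectively, and $q<a/q$. The second term is at most, respectively,
$$q+pa<a/q,\qquad q-2\lambda p+pqa=a,\qquad q-p<qa,\qquad p-q<0.\qedhere$$
\end{proof}

Write the vertices of $D_{4+\ell}$ as pairs $(S,y)$ with $S\subseteq[4]$ and $y\subseteq[\ell]$. Start with a central node whose core is $\{(S,y):|S|\le1\}$, and place the vertices with $|S|\ge3$ there as free vertices. For each of the three partitions of $[4]$ into pairs $P$ and $Q$, attach a path with nodes $1,\dots,2^\ell$, where node $1$ is next to the centre. The core of node $i$ consists of the vertices $(S,y)$ such that
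\begin{itemize}
\item $S$ is a proper subset of $Q$, or
\item $S$ is a single element of $P$ and $y\notin L_{i-1}$, or
\item $S=Q$ and $\bar y\in L_i$.
\end{itemize}
Place the vertices $(P,y)$ at the last node as free vertices.

Each core is a down-set, each vertex occupies a subtree, and the free vertices pairwise intersect. The neighbours of a free vertex lie in the core at its node. Edges with $|S|\le1$ at both ends lie in the central core, and the vertices $(\emptyset,y)$ lie in every core. The remaining edges join $(Q,y')$ to $(\{e\},y)$, where $e\in P$ and $y\subseteq\overline{y'}$. If $\overline{y'}$ is the $i$-th set, then $y\notin L_{i-1}$, so node $i$ covers this edge. Thus we have a template.

The central core has measure $q^4+4pq^3$. By Claim~\ref{cl:lex}, the core of node $i$ has measure
$$q^4+4pq^3-2pq^3\mu_p(L_{i-1})+p^2q^2\mu_q(L_i)\le q^4+4pq^3+p^2q^4a+q^\ell.$$
Letting $\ell\to\infty$ and expanding gives
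$$\tau(p)\le q^4+4pq^3+p^2q^4a=q-\frac{pq\,f(p)}{1-pq}<q.\qedhere$$
\end{proof}

The second construction uses the tribes functions of Ben-Or and Linial \cite{BL}.

\begin{lemma}\label{lem:tribes}
$\tau(\frac12)\le\frac14$.
\end{lemma}

\begin{proof}
Split $[m]$ into $M=r2^r$ blocks of size $r$. Let $b(y)$ be the index of the first block contained in $y$, with $b(y)=M+1$ if there is none. Take a path with nodes $1,\dots,M+1$ and cores
$$K_i=\{y:b(\bar y)\le i\le b(y)\}.$$
These are down-sets containing $\emptyset$. If $b(y)<b(\bar y)$, make $y$ free and place it at node $b(y)$. Disjoint sets $y,y'$ satisfy $b(\bar y)\le b(y')$ and $b(\overline{y'})\le b(y)$. So if neither is free then they share a core, and if $y$ is free then $y'\in K_{b(y)}$. Thus we have a template.

Put $\eta=2^{-r}$. We have $\mu(K_{M+1})=(1-\eta)^M\le e^{-r}$. For $i\le M$, a set in $K_i$ contains none of the first $i-1$ blocks and is disjoint from one of the first $i$ blocks. Writing $a=(1-\eta)^{i-1}$, we get
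$$\mu(K_i)\le a-(1-2\eta)^{i-1}+\eta\le a-a^2+M\eta^2+\eta\le\tfrac14+(r+1)2^{-r}.$$
Now let $r\to\infty$.
\end{proof}

The third construction proves the upper bound in Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:slab}
If $d\le\sqrt n$, then $\tw(\Kneser(n,k))=O(dN/\sqrt n)$.
\end{lemma}

\begin{proof}
Let $h=\lfloor n/2\rfloor$ and $u(x)=\big|2|x\cap[h]|-h\big|$. Two disjoint $k$-sets $x,x'$ together cover between $h-d$ and $h$ elements of $[h]$, so $|u(x)-u(x')|\le2d$. Hence the bags $\{x:i\le u(x)\le i+2d\}$, for $0\le i\le h$, form a tree decomposition indexed by a path. Within a bag, $|x\cap[h]|$ takes at most $2d+2$ values. Each value is taken by $O(2^n/n)$ sets, while $N=\Omega(2^n/\sqrt n)$ since $d\le\sqrt n$.
\end{proof}

\section{Separators in the Cube}\label{sec:cube}

This section bounds $\tau$ from below. We balance the components of a separator by the measures of their up-closures. This avoids the obstruction described in the introduction.

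\begin{lemma}\label{lem:three}
Every template has a node $t$ such that $W_t=F_1\cup F_2\cup F_3$, where the $F_i$ are pairwise cross-intersecting up-sets with $\mu(F_i)\le\frac12$. Moreover, either $F_3=\emptyset$, or the union of any two of the $F_i$ has $\mu$-measure greater than $\frac12$.
\end{lemma}

\begin{proof}
Let $t$ point to $u$ if the up-closure of $C(t,u)$ has $\mu$-measure greater than $\frac12$. The families $C(t,u)$ and $C(u,t)$ are cross-intersecting, so no two nodes point to each other. Hence some node $t$ points nowhere.

Partition $W_t$ into the families $C(t,u)$ and one singleton family for each free vertex in $B_t$. The up-closures of these parts are pairwise cross-intersecting, have union $W_t$, and have measure at most $\frac12$. Repeatedly merge two of them if their union has measure at most $\frac12$. If four families were left at the end, then $F_1\cup F_2$ and $F_3\cup F_4$ would be cross-intersecting up-sets of measure greater than $\frac12$. So at most three are left, and we pad with empty families.
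\end{proof}

With $F_1,F_2,F_3$ as above, let $J$ be the family of sets lying in at least two of them. A member of $J$ meets every member of $W_t$. Therefore
\begin{equation}\label{eq:J}
y\in J\quad\Longrightarrow\quad\bar y\notin W_t.
\end{equation}

\begin{lemma}\label{lem:quarter}
$\tau(\frac12)=\frac14$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tribes}, it suffices to show that $b=\mu(K_t)$ is at least $\frac14$ at the node given by Lemma~\ref{lem:three}. We may assume $b\le\frac12$. Let $j=\mu(J)$, so that $j\le b$ by \eqref{eq:J}. The numbers $c_i=\mu(F_i\setminus J)$ lie in $[0,\frac12-j]$ and have sum $(\frac12-j)+(\frac12-b)$. Under these constraints, $c_1c_2+c_1c_3+c_2c_3$ is smallest at $(\frac12-j,\frac12-b,0)$. Theorem~\ref{thm:gladkov} now gives $jb\ge(\frac12-j)(\frac12-b)$. That is, $j+b\ge\frac12$, and so $b\ge\frac14$.
\end{proof}

The key to the upper bound on $c$ is the following inequality for cross-intersecting families. It holds with equality for a star. It also holds with equality for the up-closure of $\{\{1,2\},\{3,4\}\}$, which is the configuration behind Lemma~\ref{lem:four}.

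\begin{lemma}\label{lem:key}
Every up-set $F$ satisfies
$$\mu_{1/4}(F\cup F^*)\le\tfrac14+\tfrac34\big(2\mu(F)-1\big)^2.$$
\end{lemma}

\begin{proof}
Define $\sigma(y)=1_F(y)+1_F(\bar y)-1$. Then $\sigma(y)=\sigma(\bar y)$, and replacing $F$ by $F^*$ changes the sign of $\sigma$. Assign the elements independently and uniformly to four parts $P_1,\dots,P_4$. Let $Z$ be the number of parts in $F\cup F^*$, and put $\sigma_i=\sigma(P_i\cup P_4)$ for $i=1,2,3$. We claim that
\begin{equation}\label{eq:pointwise}
Z\le1+\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3.
\end{equation}
The right side is non-negative on $\{-1,0,1\}^3$, so assume $Z\ge1$. By symmetry we may assume that some part is in $F$. Then no other part is in $F^*$, so exactly $Z$ parts are in $F$.

The $\sigma_i$ correspond to the three ways of splitting the parts into two pairs. Each split has a side in $F$, so each $\sigma_i\ge0$. Also $\sigma_i=1$ if the split separates two parts that are in $F$. Two of the splits do this when $Z=2$, and all three do when $Z\ge3$. This proves \eqref{eq:pointwise}.

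Each part has distribution $\mu_{1/4}$. The three sets $P_i\cup P_4$ have distribution $\mu$ and are pairwise independent, and $\E\sigma_i=2\mu(F)-1$. Taking expectations in \eqref{eq:pointwise} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lowerp}
$p^*\ge0.211$.
\end{lemma}

\begin{proof}
Let $p=0.211$, and suppose some template has $\mu_p(W_t)>p$ for all $t$. Take $W=W_t=F_1\cup F_2\cup F_3$ and $J$ as above, and let $w(s)=\mu_s(W)$. By Theorem~\ref{thm:log}, $w(s)>s$ on $[p,\frac14]$.

Suppose first that $F_3=\emptyset$. Since $\mu(F_1)\le\frac12\le\mu(F_2^*)$, there is an up-set $F$ with $F_1\subseteq F\subseteq F_2^*$ and $\mu(F)=\frac12$. Then $W\subseteq F\cup F^*$, and Lemma~\ref{lem:key} gives $w(\frac14)\le\frac14$, a contradiction. Hence
$$z=\min_{i\ne l}\big(2\mu(F_i\cup F_l)-1\big)>0.$$
Applying Lemma~\ref{lem:key} to the union that attains the minimum gives
\begin{equation}\label{eq:surplus}
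w(\tfrac14)\le\tfrac14+\tfrac34z^2.
\end{equation}
We show that $w$ grows too quickly for this to hold. Let $j=\min_e\mu(J_e^0)$. Any two members of $J$ intersect, so $j\le\frac12$.

\begin{claim}\label{cl:z}
$z\le\sqrt{j/3}-j/2$. In particular, $j>0$ and $z\le\frac16$.
\end{claim}

\begin{proof}
Let $A_i=\{y:y\in F_i\text{ and }\bar y\in F_i\}$ and $a_i=\mu(A_i)$. Then $A_i$ is disjoint from $F_l$ for $l\ne i$. For $F=F_1\cup F_2$, the function $\sigma$ from the previous proof equals $1$ exactly on $A_1\cup A_2$, and equals $-1$ on $A_3$. So $z\le a_1+a_2-a_3$. By symmetry $z\le a_1+a_3-a_2$, and hence $a_1\ge z$. Similarly $a_2,a_3\ge z$.

Take $e$ with $\mu(J_e^0)=j$, and apply Theorem~\ref{thm:gladkov} to the up-sets $(F_i)_e^0$ in $2^{[m]\setminus\{e\}}$. Since $A_i$ is closed under complementation, exactly half of its members avoid $e$. So $c_i\ge a_i\ge z$, and $j(1-j-3z)\ge3z^2$. This implies $3(z+j/2)^2\le j$.
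\end{proof}

Put $\xi=(2j)^{5/12}$.

\begin{claim}\label{cl:inf}
$I_e(s)\le1-\xi$ for every $e$ and every $s\in[p,\frac14]$.
\end{claim}

\begin{proof}
By \eqref{eq:J}, $\mu_s(W_e^1)\le1-\mu_{1-s}(J_e^0)$. By Theorem~\ref{thm:log}, $\mu_{1-s}(J_e^0)\ge(1-s)^{\log_2(1/j)}$. Using \eqref{eq:inf} and $w(s)>s$, we get
$$1-I_e(s)\ge\frac{\mu_{1-s}(J_e^0)}{1-s}\ge\Big(\frac34\Big)^{\log_2(1/(2j))}=(2j)^{\log_2(4/3)}\ge\xi.\qedhere$$
\end{proof}

On $[p,\frac14]$ we have $s<w(s)<\frac12$, by \eqref{eq:surplus} and Claim~\ref{cl:z}. So Lemma~\ref{lem:poincare} and Claim~\ref{cl:inf} give $w'(s)\ge2/(2-\xi)$. Integrating,
\begin{equation}\label{eq:growth}
w(\tfrac14)>\tfrac14+0.039\,\frac{\xi}{2-\xi}.
\end{equation}

Write $j=v^{12}$ with $0<v<1$. By Claim~\ref{cl:z},
$$z^2\,\frac{2-\xi}{\xi}\le2^{-5/12}g(v),\qquad\text{where}\quad g(v)=v^7\Big(\frac1{\sqrt3}-\frac{v^6}2\Big)^2\big(2-2^{5/12}v^5\big).$$
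The function $g$ is a product of positive concave factors on $(0,1]$, so $\log g$ is concave. At $v=0.837$ we have $g<0.0687$ and $0<g'/g<0.028$. The tangent to $\log g$ at this point shows that $g<0.0691$ on $(0,1]$. Since $\frac34\cdot2^{-5/12}\cdot0.0691<0.039$, inequalities \eqref{eq:surplus} and \eqref{eq:growth} contradict each other.
\end{proof}

\section{Separators in the Kneser Graph}\label{sec:kneser}

To prove Theorem~\ref{thm:threshold}, we must show that a tree decomposition that beats \eqref{eq:formula} by a single vertex gives a template that beats $1-p$. The difficulty is a bag whose complement is almost a star. The next two lemmas rule this out.

Let $\delta=10^{-300}$. In both lemmas, $n$ is sufficiently large and
$$0.19n\le k\le0.2535n.$$

\begin{lemma}\label{lem:common}
Let $A$ and $B$ each consist of $r$ sets from $\binom{[n-1]}{k}$, where $1\le r\le\delta N$. Then at least $3r$ sets in $\binom{[n-1]}{k-1}$ are disjoint both from a member of $A$ and from a member of $B$.
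\end{lemma}

\begin{proof}
Let $m=n-1$, and let $F$ and $G$ be the up-closures of $A$ and $B$ in $2^{[m]}$. Put $\rho=\rho_{n-k}(F\cap G)$. Taking complements, the number of sets to be counted is
\begin{equation}\label{eq:count}
\rho\binom{m}{k-1}\ge\frac\rho5\binom mk.
\end{equation}
Let $j\le k$ be the least integer with $r\ge\binom{m-j}{k-j}$. The choice of $\delta$ ensures that $j\ge300$. By minimality,
\begin{equation}\label{eq:r}
r<\binom mk\prod_{i=0}^{j-2}\frac{k-i}{m-i}.
\end{equation}
For $s\ge0.48$, Theorem~\ref{thm:kk} gives $\mu_s(F)\ge s^j\Pr[\Bin(m-j,s)\ge k-j]\ge s^j/2$, and likewise for $G$. So $\mu_s(F\cap G)\ge s^{2j}/4$ by Theorem~\ref{thm:harris}. Also $\rho$ is at least the $\mu_s$-measure of $\{y\in F\cap G:|y|\le n-k\}$. We choose $s$ according to the size of $j$.

First suppose $j\le0.075n$, and take $s=0.51$. Then $s^{2j}\ge e^{-0.102n}$. By Hoeffding's inequality, the sets of size greater than $n-k$ have measure at most $e^{-0.11n}$. Hence $\rho\ge0.26^j/5$. The product in \eqref{eq:r} is at most $0.254^{j-1}$.

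Now suppose $j>0.075n$, and take $s=0.48$. List the pairs $(x,x')\in A\times B$, and partition $F\cap G$ according to the first pair for which $x\cup x'\subseteq y$. Fix a pair and condition on $x\cup x'\subseteq y$. On the remaining coordinates, the event that no earlier pair occurs and the event $|y|\le n-k$ are both down-sets. By Theorem~\ref{thm:harris}, within each class of the partition the probability that $|y|\le n-k$ is at least
$$\Pr[\Bin(m-2k,0.52)\ge k-1]=1-o(1).$$
Here we used $0.52(m-2k)\ge0.256n-1$. Hence $\rho\ge0.23^j/5$. The function $\frac{k-i}{m-i}$ is decreasing and log-concave in $i$, and its value at the midpoint $i=(j-2)/2$ is at most $0.225$. So the product in \eqref{eq:r} is at most $0.225^{j-1}$.

In both cases, \eqref{eq:count} and \eqref{eq:r} show that the number of sets is at least $1.02^jr/120\ge3r$.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose every bag of a tree decomposition of $\Kneser(n,k)$ has fewer than $\binom{n-1}{k}$ vertices. Then for each $e\in[n]$, every bag misses at least $\delta N$ of the $k$-sets that avoid $e$.
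\end{lemma}

\begin{proof}
We may assume $e=n$. Apply Lemma~\ref{lem:sep} with $Q=\binom{[n-1]}{k}$ to obtain $X$, $A$ and $B$. Since $|X|<|Q|$, the integer $r=\lceil|Q\setminus X|/3\rceil$ is positive. Both $A$ and $B$ contain at least $r$ members of $Q$.

Suppose $r\le\delta N$. By Lemma~\ref{lem:common}, at least $3r$ vertices containing $n$ have a neighbour in $A$ and a neighbour in $B$. These vertices lie in $X$. So $|X|\ge|Q|-|Q\setminus X|+3r\ge|Q|$, a contradiction. Hence $|Q\setminus X|\ge2\delta N$, and the second property in Lemma~\ref{lem:sep} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $k_0(n)$ be the largest $k$ with $2\le k<n/2$ that satisfies \eqref{eq:formula}, or $1$ if there is none. Lemma~\ref{lem:mono} gives the first assertion. By Lemmas~\ref{lem:four} and~\ref{lem:lowerp}, $0.211\le p^*\le p_1$. So $c=1/p^*$ lies in the stated interval.

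Let $p^*<p<\frac12$. Some template has $\mu_s(K_t)<1-s$ for all $t$ and all $s\in[p,\frac12]$. By compactness, $\mu_s(K_t)\le(1-2\eta)(1-s)$ on this interval for some $\eta>0$. Since $\binom{n-1}{k}=(1-k/n)N$, Lemma~\ref{lem:down} shows that the treewidth is at most $(1-\eta)\binom{n-1}{k}$ when $n$ is large and $k\ge pn$. This proves the last assertion, and also that $\limsup k_0(n)/n\le p^*$.

Now fix $0.2\le p<p'<p''<p^*$, and let $k=\lfloor pn\rfloor$. It remains to prove \eqref{eq:formula} for large $n$. Suppose it fails. Take a tree decomposition whose bags have fewer than $\binom{n-1}{k}$ vertices, and the template given by Lemma~\ref{lem:up}. As $p''<p^*$, some $W=W_t$ has $\mu_{p''}(W)\le p''$.

Let $w(s)=\mu_s(W)$ and $s\in[p',p'']$. Then $w(s)\le s$ by Theorem~\ref{thm:log}. A $\mu_s$-random set has at least $k$ elements with probability $1-o(1)$, uniformly in $s$. Theorem~\ref{thm:kk} gives $\rho_l(W)\ge l/n$ for $l\ge k$, so $w(s)\ge s-o(1)$. Lemma~\ref{lem:far} gives $\rho_k(W_e^0)\ge\delta$ for every $e$, so $\mu_s(W_e^0)\ge\delta/2$. By \eqref{eq:inf}, every influence is at most $1-\delta$. Lemma~\ref{lem:poincare} now gives $w'(s)\ge1+\delta/3$ for large $n$. Therefore
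$$w(p'')\ge p'-o(1)+(1+\delta/3)(p''-p')>p'',$$
a contradiction.
\end{proof}

\section{Lower Bounds in Theorems~\ref{thm:order} and~\ref{thm:limit}}\label{sec:lower}

Harris's inequality fails for the uniform measure on the $l$-sets. We show that it almost holds if the two families grow slowly from level $l-1$ to level $l$. The proof adapts the usual martingale proof of that inequality.

\begin{lemma}\label{lem:slice}
Let $F,G\subseteq2^{[n]}$ be up-sets, let $1\le l\le n$, and put
$$\varepsilon=\rho_l(F)-\rho_{l-1}(F)+\rho_l(G)-\rho_{l-1}(G).$$
Then $\rho_l(F\cap G)\ge\rho_l(F)\rho_l(G)-(n\varepsilon^2)^{1/3}$.
\end{lemma}

\begin{proof}
Choose a uniform $l$-set $y$ and, independently, a uniform ordering of $[n]$. Let $y^-$ be $y$ without its last element in this ordering. Reveal the elements in order, together with their membership of $y$. After $t$ steps, let $f_t$ be the conditional probability that $y\in F$, and let $\varphi_t$ be the conditional probability that $y\in F$ and $y^-\notin F$. Define $g_t$ and $\gamma_t$ in the same way for $G$. These four sequences are martingales, and $\varphi_0+\gamma_0=\varepsilon$.

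\begin{claim}\label{cl:step}
Given the first $t$ steps, the expectation of $(f_{t+1}-f_t)(g_{t+1}-g_t)$ is at least $-2\varphi_t\gamma_t$.
\end{claim}

\begin{proof}
Condition on the first $t$ steps. Suppose that a proportion $\pi$ of the unrevealed elements lie in $y$. If $\pi\in\{0,1\}$ then the increments vanish, so assume otherwise. Let $\mathcal E$ be the event that $y\in F$ and $y^-\notin F$. For each unrevealed element $e$, put
$$P_e=\Pr[\mathcal E\mid y\setminus y^-=\{e\}],\qquad Q_e=\Pr[\mathcal E\mid e\notin y].$$
The average of $P_e$ over $e$ is $\varphi_t$, and $(1-\pi)Q_e\le\varphi_t$. The set $y^-$ has the same distribution under both conditionings, and the first makes $y$ uniform subject to $e\in y$. Hence
$$\Pr[y\in F\mid e\in y]-\Pr[y\in F\mid e\notin y]=P_e-Q_e.$$
Define $P'_e$ and $Q'_e$ in the same way for $G$. Each unrevealed element is equally likely to come next, independently of $y$. So the required expectation is the average over $e$ of
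$$\pi(1-\pi)(P_e-Q_e)(P'_e-Q'_e)\ge-(1-\pi)(P_eQ'_e+Q_eP'_e)\ge-P_e\gamma_t-\varphi_tP'_e.\qedhere$$
\end{proof}

If $\varepsilon=0$, the lemma follows by summing Claim~\ref{cl:step} over $t$. Otherwise let $\theta=(\varepsilon/n)^{1/3}$, and stop as soon as $\varphi_t+\gamma_t>\theta$. By Doob's inequality, this happens with probability at most $\varepsilon/\theta$. Each step before stopping contributes at least $-\theta^2/2$ to the covariance of $f_n$ and $g_n$, by Claim~\ref{cl:step}. On stopping, their conditional covariance is at least $-\frac14$. So the covariance is at least $-n\theta^2/2-\varepsilon/(4\theta)\ge-(n\varepsilon^2)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound follows from Lemma~\ref{lem:slab} and the trivial bound $N$. For the lower bound, apply Lemma~\ref{lem:sep} to an optimal tree decomposition, with $Q$ the set of all vertices. Write $|X|=\beta N$, $|A|=aN$ and $|B|=bN$. We show that
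$$\beta\ge\min\Big\{\frac1{10},\frac{d}{100\sqrt n}\Big\}.$$
This suffices, since the treewidth is at least $\max\{1,\beta N-1\}\ge\beta N/2$.

Assume $\beta\le\frac1{10}$, so that $ab\ge\frac29(1-\beta)^2\ge0.18$. Let $F$ and $G$ be the up-closures of $A$ and $B$. The complement of an $(n-k)$-set in $F$ has a neighbour in $A$, so it is not in $B$. The same holds with the roles exchanged. Hence
$$\rho_{n-k}(F)\le a+\beta,\qquad\rho_{n-k}(G)\le b+\beta,\qquad\rho_{n-k}(F\cap G)\le\beta.$$
As $\rho_k(F)=a$ and $\rho_k(G)=b$, some $l$ with $k<l\le n-k$ has $\varepsilon\le2\beta/d$ in Lemma~\ref{lem:slice}. Therefore
$$0.1\ge\beta\ge\rho_l(F\cap G)\ge0.18-(4n\beta^2/d^2)^{1/3},$$
which gives $\beta\ge d/(100\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We use the function $\tau$ of Section~\ref{sec:templates}. Its range is as stated by Lemma~\ref{lem:quarter}, and $\tau(p)=1-p$ exactly when $p\le p^*=1/c$.

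Let $k/n\to p\in(0,\frac12]$. Lemma~\ref{lem:down} shows that the treewidth is at most $(\tau(p)+o(1))N$. Conversely, apply Lemma~\ref{lem:up} to an optimal tree decomposition. Each $K_t$ is a down-set with $\rho_k(K_t)=|B_t|/N$. So for every $s\in(0,\frac12]$,
$$\tau(s)\le\max_t\mu_s(K_t)\le\frac{\tw(\Kneser(n,k))+1}{N}+\Pr[\Bin(n,s)<k].$$
If $p<\frac12$, the last term tends to $0$ for each fixed $s>p$. Letting $s$ decrease to $p$ proves the result at points of continuity. If $\sqrt n\ll d\ll n$, take $s=p=\frac12$. The last term is then at most $e^{-d^2/(2n)}=o(1)$, and $\tau(\frac12)=\frac14$ by Lemma~\ref{lem:quarter}.
\end{proof}

\section{Open Questions}\label{sec:open}

The main remaining problem is the value of $c$. We expect that the construction in Lemma~\ref{lem:four} is optimal.

\begin{conjecture}
The constant $c$ equals $1/p_1=3.9448\ldots$, a root of $x^5-5x^4+5x^3-4x^2+3x-1$.
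\end{conjecture}

By the proof of Theorem~\ref{thm:threshold}, this is a statement about templates alone. The argument of Section~\ref{sec:cube} examines only one node, so it cannot reach this value. The central node in Lemma~\ref{lem:four} has a core of measure less than $1-p$ as soon as $1/p<(5+\sqrt{13})/2=4.302\ldots$. A proof of the conjecture would therefore also have to show that the components at such a node are expensive to decompose.

We have not determined whether $\tau$ is continuous everywhere, or the constant in Theorem~\ref{thm:order} for the odd graphs. Our argument also gives no useful information about $k_0(n)$ for small $n$.

\end{document}
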